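\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[bookmarksnumbered, colorlinks, plainpages]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem*{theoremA}{Theorem A}
\numberwithin{equation}{section}

\newcommand{\re}{\operatorname{Re}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\veps}{\varepsilon}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\DD}{\mathbb D}
\newcommand{\TT}{\mathbb T}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\WW}{\mathcal W}

\begin{document}

\title[Minimal commutants and K\"onigs domains]{Minimal commutants of composition operators and the shape of the K\"onigs domain}
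\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a univalent self-map of the disc whose composition operator on $H^2$ has a minimal commutant must commute with a continuous semigroup of self-maps. For univalent H\"older symbols with an attractive interior fixed point we obtain a complete characterization: the commutant is minimal if and only if the identity is a limit of self-maps with relatively compact range that commute with the symbol. In particular the lens maps fail to have a minimal commutant, which answers a question of Bayart and Yao. We also settle the problem for periodic H\"older symbols of characteristic $1$ on the Hardy space of Dirichlet series.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

\subsection{The minimal commutant problem}

For a bounded operator $A$ on a Hilbert space, let $\{A\}'$ be its commutant and let $\WW(A)$ be the closure of the polynomials in $A$ for the weak operator topology (WOT). One says that $A$ has a \emph{minimal commutant} if $\{A\}'=\WW(A)$. We ask which composition operators $C_\varphi:f\mapsto f\circ\varphi$ on the Hardy space $H^2$ of the unit disc $\DD$ have this property.

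After work of Cload \cite{Cl} and Worner \cite{Wo}, the case of linear fractional symbols was solved by Lacruz, Le\'on-Saavedra, Petrovic and Rodr\'iguez-Piazza \cite{LLPR}. They also found a general sufficient condition. Let us call \emph{Schr\"oder map} a univalent map $\varphi:\DD\to\DD$ which fixes $0$ and is not a rotation. (Any interior fixed point can be moved to $0$, which replaces $C_\varphi$ by a similar operator.) Put $a=\varphi'(0)$. The \emph{K\"onigs map} of $\varphi$ is the univalent function $\sigma$ with $\sigma\circ\varphi=a\sigma$ and $\sigma'(0)=1$, and $G=\sigma(\DD)$ is the \emph{K\"onigs domain}.

\begin{theoremA}[{\cite[Theorem 6.1]{LLPR}}]
If $G$ is bounded and strictly starlike, that is, $t\overline G\subset G$ for $0\le t<1$, then $C_\varphi$ has a minimal commutant.
\end{theoremA}

Bayart and Yao \cite{BY} proved an analogue for Dirichlet series and gave examples on the disc which are not linear fractional. They asked \cite[Question 8.11]{BY} whether the conclusion holds for the lens maps, whose K\"onigs domain is a strip. Bayart, Wang and Yao \cite{BWY} have extended Theorem A to several variables. In all these results the invariance of the K\"onigs domain under a flow is a hypothesis. The necessary conditions of \cite{BWY} concern the matrix $\varphi'(0)$, and hold automatically for Schr\"oder maps. Our aim is to show that the geometric hypotheses are dictated by the operator, and to find their exact form.

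\subsection{A minimal commutant forces a semigroup}

We say that $G$ is \emph{spirallike} if there is $\beta$ with $\re\beta=1$ such that $e^{-\beta s}G\subset G$ for all $s\ge0$. Our first theorem requires no regularity and no assumption on fixed points.

\begin{theorem}\label{thm:rigid}
Let $\varphi:\DD\to\DD$ be univalent. If $C_\varphi$ has a minimal commutant, then $\varphi$ commutes with a non-trivial continuous semigroup of holomorphic self-maps of $\DD$.

If $\varphi$ is a Schr\"oder map and $\{C_\varphi\}'$ is the WOT-closed span of the composition operators it contains (in particular, if it is minimal), then $G$ is spirallike.
\end{theorem}

The proof exhibits an integration operator in $\{C_\varphi\}'$, for every univalent $\varphi$ other than an automorphism. We attach a kernel to each operator. The kernels of the elements of $\WW(C_\varphi)$ are single-valued, whereas that of the integration operator is a logarithm.

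\subsection{A characterization}

Here is our main result.

\begin{theorem}\label{thm:main}
Let $\varphi$ be a Schr\"oder map which is H\"older continuous on $\overline\DD$. The following assertions are equivalent.
\begin{itemize}
\item[(i)] $C_\varphi$ has a minimal commutant.
\item[(ii)] There are holomorphic self-maps $\psi_n$ of $\DD$ commuting with $\varphi$ such that $\|\psi_n\|_\infty<1$ and $\psi_n(z)\to z$ for all $z\in\DD$.
\item[(iii)] There are $\beta$ with $\re\beta=1$ and a bounded $2\pi$-periodic function $R$, either everywhere left-continuous or everywhere right-continuous, such that
\begin{equation}\label{eq:graph}
G=\{0\}\cup\{e^{\beta x+iy}:\ x,y\in\RR,\ x<R(y)\}.
\end{equation}
\end{itemize}
\end{theorem}

Condition (iii) says that $G$ is bounded and spirallike, and that the spiral arcs in its boundary all face the same way. The lens maps
\[
\varphi(z)=\frac{(1+z)^\alpha-(1-z)^\alpha}{(1+z)^\alpha+(1-z)^\alpha},\qquad 0<\alpha<1,
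\]
are H\"older continuous and have an unbounded K\"onigs domain. Hence the question of Bayart and Yao has a negative answer.

For symbols which are holomorphic across the circle, for instance rational ones, the criterion is simpler. We write $\varphi^{[n]}$ for the $n$-th iterate of $\varphi$.

\begin{corollary}\label{cor:analytic}
Let $\varphi$ be a Schr\"oder map which is holomorphic near $\overline\DD$. Then $C_\varphi$ has a minimal commutant if and only if $\|\varphi^{[n]}\|_\infty<1$ for some $n$ and $\re\big(e^{i\gamma}z\sigma'(z)/\sigma(z)\big)>0$ on $\DD$ for some $\gamma\in\RR$.
\end{corollary}

H\"older continuity cannot be replaced by continuity in Theorem \ref{thm:main}; see Example \ref{ex:spike}.

\subsection{Dirichlet series}

Let $\mathcal H^2$ be the Hilbert space of Dirichlet series with square summable coefficients and let $\CC_0=\{\re s>0\}$. A \emph{symbol of characteristic $1$} is a map $\varphi(s)=s+\psi(s)$, where $\psi(s)=\sum_n c_nn^{-s}$ converges uniformly on $\{\re s>\veps\}$ for each $\veps>0$ and $\re\psi\ge0$ on $\CC_0$. Then $C_\varphi$ is a contraction of $\mathcal H^2$ \cite{GH}. By \cite[Theorem 1.1]{BY}, $\varphi$ has a K\"onigs map $u$, unique up to an additive constant, such that $u(s)-s$ is a Dirichlet series and $u\circ\varphi=u+c_1$.

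\begin{theorem}\label{thm:dirichlet}
Let $q\ge2$ be an integer, let $\Psi:\DD\to\CC_0$ be holomorphic, non-constant and H\"older continuous, and let $\varphi(s)=s+\Psi(q^{-s})$. Then $C_\varphi$ has a minimal commutant on $\mathcal H^2$ if and only if $u$ is univalent and $0$ is in the closure of the interior of
\[
V_u=\{\tau\in\CC:\ u(\CC_0)+\tau\subset u(\CC_0)\}.
\]
If $\Psi$ is holomorphic near $\overline\DD$, this holds if and only if $\re u$ is bounded below and $\re(e^{i\gamma}u')>0$ on $\CC_0$ for some $\gamma\in\RR$.
\end{theorem}

This decides the case of the symbols $s+c_1+c_22^{-s}$, for which \cite[Example 7.10]{BY} gives a sufficient condition. Periodicity matters: Example \ref{ex:two} shows that the criterion, and even the analogue of Theorem \ref{thm:rigid}, fails for symbols depending on $2^{-s}$ and $3^{-s}$. We do not obtain a characterization for such symbols. Nor do we obtain one on the disc for non-univalent maps or for maps without an interior fixed point.

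\subsection{Organization of the paper}
\begin{itemize}
\item Section \ref{sec:prelim} introduces the semigroup of a K\"onigs domain and the kernel of an operator.
\item Section \ref{sec:rigid} contains the proof of Theorem \ref{thm:rigid}.
\item In Section \ref{sec:suff} we adapt the method of \cite{LLPR} to prove (ii)$\Rightarrow$(i).
\item In Section \ref{sec:nec} we use contour integrals to construct functionals annihilating $\WW(C_\varphi)$, and we complete the proof of Theorem \ref{thm:main}.
\item Section \ref{sec:spike} shows that some regularity is needed.
\item Section \ref{sec:dir} deals with Dirichlet series.
\end{itemize}

\section{K\"onigs domains}\label{sec:prelim}

Unless otherwise stated, $\varphi$ is a Schr\"oder map. The set $E=\CC\setminus G$ is not empty. We work in $H^2(G)=\{f:\ f\circ\sigma\in H^2\}$, normed by $\|f\|=\|f\circ\sigma\|_{H^2}$. The letters $C,c$ denote positive constants.

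\subsection{The semigroup of dilations}

Let
\[
V=\{t\in\CC:\ tG\subset G\}.
\]
For $t\in V$ put $\varphi_t=\sigma^{-1}(t\sigma)$ and $D_tf(w)=f(tw)$. The operator $D_t$ on $H^2(G)$ corresponds to $C_{\varphi_t}$, so it is a contraction, and $D_a$ corresponds to $C_\varphi$. The set
\begin{equation}\label{eq:complement}
\CC\setminus V=\{b/w:\ b\in E,\ w\in G\setminus\{0\}\}
\end{equation}
is open. Hence $V$ is a closed multiplicative semigroup, contained in $\overline\DD$ by Schwarz's lemma. Centralizers of univalent self-maps are studied in \cite{CDG,Mi}; we prove the few elementary facts that we need.

\begin{lemma}\label{lem:V}
\begin{itemize}
\item[(a)] The holomorphic self-maps of $\DD$ commuting with $\varphi$ are the maps $\varphi_t$, $t\in V$.
\item[(b)] If $1$ is not isolated in $V$, then $G$ is spirallike.
\item[(c)] A point $t\in V\setminus\{0\}$ is interior to $V$ if and only if $\|\varphi_t\|_\infty<1$. If such a point exists, then $G$ is bounded.
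\end{itemize}
In particular, condition {\rm(ii)} of Theorem \ref{thm:main} means that $1\in\overline{\inte V}$.
\end{lemma}

\begin{proof}
(a) If $\psi$ commutes with $\varphi$, then $\sigma\circ\psi$ solves $f\circ\varphi=af$. By K\"onigs' theorem it is a multiple of $\sigma$. The converse is clear.

(b) Let $e^{-\tau_n}\in V$ with $0\ne\tau_n\to0$ and $\tau_n/|\tau_n|\to\beta$. Then $\re\beta\geq0$. Taking the powers of exponent $\lfloor s/|\tau_n|\rfloor$, we get $e^{-\beta s}\in V$ for all $s\ge0$. If $\re\beta>0$, we rescale $\beta$. If $\re\beta=0$, then $G$ is invariant under rotations, hence is a disc centred at $0$.

(c) If $\|\varphi_t\|_\infty<1$, then $tG$ is relatively compact in $G$, so $G$ is bounded and $t\in\inte V$. Conversely let $t\in\inte V$. Taking powers of a small arc, we see that $V$ contains a circle of centre $0$ and radius $r>0$. Being simply connected, $G$ contains the disc of centre $0$ and radius $r|w|$ for each $w\in G$. Since $G\ne\CC$, it is bounded. If $w_n\in G$ and $w_n\to w\neq0$, then $tw=(tw/w_n)w_n\in G$ for large $n$. Thus $t\overline G$ is a compact subset of $G$.

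The last assertion follows since $t=\varphi_t'(0)$.
\end{proof}

\subsection{The kernel of an operator}

If $g$ is univalent and zero-free on $\DD$, then $\log g\in H^2$. Indeed the univalent functions $g$ and $1/g$ belong to $H^{1/4}$, and $(\log|g|)^2\le C(|g|^{1/4}+|g|^{-1/4})$. Therefore, for $b\in E$, the function
\[
\ell_b(w)=\log(1-w/b),\qquad \ell_b(0)=0,
\]
belongs to $H^2(G)$. For a bounded operator $T$ on $H^2(G)$ we set
\[
k_T(b,w)=w\,(T\ell_b)'(w),\qquad b\in E,\ w\in G.
\]
This is a WOT-continuous linear function of $T$, and
\begin{equation}\label{eq:kernel}
k_{D_t}(b,w)=\frac{tw/b}{tw/b-1},\qquad t\in V.
\end{equation}
Similar kernels represent Hadamard multipliers on spaces of holomorphic functions, see \cite{Mu}.

Put $\Delta(w)=(1-|\sigma^{-1}(w)|)^{-1}$. By Koebe's distortion theorem,
\begin{equation}\label{eq:koebe}
\frac{1-|z|}{1+|z|}\le\Big|\frac{z\sigma'(z)}{\sigma(z)}\Big|\le\frac{1+|z|}{1-|z|}.
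\end{equation}
Since $|F'(z)|\le C(1-|z|)^{-3/2}\|F\|$ for $F\in H^2$, it follows that
\begin{equation}\label{eq:growth}
|wf'(w)|\le C\Delta(w)^3\|f\|,\qquad f\in H^2(G),\ w\in G.
\end{equation}
We also note that $\log\Delta(w)$ is at most the hyperbolic distance from $0$ to $w$ in $G$.

\section{Integration operators in the commutant}\label{sec:rigid}

We prove Theorem \ref{thm:rigid}. Every automorphism of $\DD$ lies in a non-trivial one-parameter group, so we may leave automorphisms aside.

\subsection{Symbols with an interior fixed point}

\begin{lemma}\label{lem:J}
The formula $Jf(w)=\int_0^w\big(f(\zeta)-f(0)\big)\,d\zeta/\zeta$, where the path lies in $G$, defines a bounded operator on $H^2(G)$ which commutes with $D_a$.
\end{lemma}

\begin{proof}
Let $F=f\circ\sigma$ and $g(z)=\log(\sigma(z)/z)$. Then
\[
Jf(\sigma(z))=\int_0^z\frac{F(\zeta)-F(0)}{\zeta}\,d\zeta+\int_0^z\big(F(\zeta)-F(0)\big)g'(\zeta)\,d\zeta .
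\]
The first term is plainly bounded on $H^2$. Since $\sigma$ is univalent, $g\in BMOA$ by a theorem of Baernstein \cite{Ba}. By a theorem of Pommerenke \cite{Po}, the operator $F\mapsto\int_0^zFg'$ is then bounded on $H^2$. Finally $J$ and $D_a$ commute because both act diagonally on Taylor coefficients at $0$.
\end{proof}

When $G$ is spirallike, $J$ is essentially the inverse of the generator of a semigroup of composition operators, see \cite{Si}. What matters here is that $J$ exists even if there is no semigroup.

\begin{proof}[Proof of Theorem \ref{thm:rigid} for Schr\"oder maps]
By Lemmas \ref{lem:V}(a) and \ref{lem:J}, the hypothesis implies that $J$ is in the WOT-closed span of the $D_t$, $t\in V$. By \eqref{eq:kernel}, $k_J(b,w)$ then depends only on $w/b$. But $k_J(b,w)=\ell_b(w)$. So the formula $w/b\mapsto\ell_b(w)$ defines a holomorphic logarithm of $1-\zeta$ on the open set
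\[
U=\{w/b:\ w\in G,\ b\in E\}.
\]
Hence $U$ contains no circle centred at $1$. By \eqref{eq:complement}, the complement of $U$ consists of the points $1/t$ with $t\in V\setminus\{0\}$. Thus $1$ is not isolated in $V$, and $G$ is spirallike. The maps $\sigma^{-1}(e^{-\beta s}\sigma)$, $s\ge0$, form the required semigroup.
\end{proof}

\begin{remark}
Spirallike domains play a comparable role in Arakelian's work \cite{Ar} on analytic continuation by summation methods.
\end{remark}

\subsection{Symbols without interior fixed point}

In this subsection $\varphi$ is univalent and has no fixed point in $\DD$. There is a univalent $h$ with $h\circ\varphi=h+1$, see \cite{Co}. Let $\Omega=h(\DD)$. On $H^2(\Omega)=\{f:\ f\circ h\in H^2\}$, the operator $C_\varphi$ becomes $f\mapsto f(\cdot+1)$.

\begin{lemma}\label{lem:S}
The formula $Sf(w)=\int_w^{w+1}f(\zeta)\,d\zeta$, where the path lies in $\Omega$, defines a bounded operator on $H^2(\Omega)$ which commutes with $C_\varphi$.
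\end{lemma}

\begin{proof}
Only boundedness needs a proof. With $\rho=1-|h^{-1}|^2$ and $dm$ the area measure, we have
\[
\|f\|^2\asymp|f(h(0))|^2+\int_\Omega|f'|^2\rho\,dm .
\]
So it suffices to show that $\int_\Omega|f(w+1)-f(w)|^2\rho(w)\,dm\le C\|f\|^2$. Let $\Omega_0$ be the set of points of $\Omega$ at distance less than $4$ from $\partial\Omega$.

If $w\in\Omega\setminus\Omega_0$, the segment $[w,w+1]$ lies in $\Omega$ and has bounded hyperbolic length. Hence
\[
|f(w+1)-f(w)|^2\rho(w)\le C\int_0^1|f'(w+s)|^2\rho(w+s)\,ds,
\]
which settles the integral over $\Omega\setminus\Omega_0$.

Since $C_\varphi$ is bounded, it remains to prove that $\int_{\Omega_0}|f|^2\rho\,dm\le C\|f\|^2$. Let $g$ be the Green function of $\Omega$. For $z,z'\in\DD$,
\[
\frac{(1-|z|^2)(1-|z'|^2)}{|1-\overline{z'}z|^2}\le2g(h(z),h(z')).
\]
By Carleson's embedding theorem, tested on reproducing kernels, it is therefore enough to show that
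\begin{equation}\label{eq:green}
\sup_{w'\in\Omega}\int_{\Omega_0}g(w,w')\,dm(w)<\infty.
\end{equation}
Let $Q$ be a closed square of the unit grid which meets $\Omega_0$, and put $p_Q(w')=\int_{Q\cap\Omega}g(w,w')\,dm(w)$. The points of $Q\cap\Omega$ are within distance $6$ of $\partial\Omega$. Koebe's estimates give $g(w,w')\le C+\log^+(1/|w-w'|)$ for such $w$, so $p_Q\le C$ on $\Omega$. Let $\omega_Q$ be the harmonic measure of the part of $\partial\Omega$ within distance $13$ of the centre of $Q$. Since $\Omega$ is simply connected, Beurling's projection theorem \cite[Chapter III]{GM} gives $\omega_Q\ge c$ on $Q\cap\Omega$. These constants are absolute. By the domination principle for Green potentials, $p_Q\le C\omega_Q$ on all of $\Omega$. The boundary sets involved have bounded overlap, so summing over $Q$ gives \eqref{eq:green}.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:rigid}]
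For $b\notin\Omega$, choose a branch $\lambda_b(w)=\log(w-b)$. It belongs to $H^2(\Omega)$. Since $(C_\varphi^n\lambda_b)'(w)=1/(w-b+n)$, the number $(T\lambda_b)'(w)$ depends only on $w-b$ whenever $T\in\WW(C_\varphi)$.

If the commutant is minimal, this applies to $S$, for which $(S\lambda_b)'(w)=\lambda_b(w+1)-\lambda_b(w)$. So $(\zeta+1)/\zeta$ has a holomorphic logarithm on the open set $U=\{w-b:\ w\in\Omega,\ b\notin\Omega\}$. Hence $U$ contains no circle $|\zeta|=\veps$ with $0<\veps<1$. Now $\Omega+\tau\subset\Omega$ if and only if $-\tau\notin U$. These $\tau$ therefore form a closed additive semigroup in which $0$ is not isolated. As in Lemma \ref{lem:V}(b), it contains a half-line $\{\beta s:\ s\ge0\}$ with $|\beta|=1$. The maps $h^{-1}(h+\beta s)$ form a semigroup commuting with $\varphi$.
\end{proof}

\section{A sufficient condition}\label{sec:suff}

The next lemma isolates the argument behind Theorem A and its extensions in \cite{BWY,BY}. The idea of using analytic continuation in the parameter is from \cite{LLPR}.

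\begin{lemma}\label{lem:abstract}
Let $A$ be an operator, let $(P_n)$ be a sequence of rank one operators and let $\mathcal P$ be their WOT-closed span.
\begin{itemize}
\item[(a)] If every $P_n$ is in $\WW(A)$ and $I\in\mathcal P$, then $A$ has a minimal commutant.
\item[(b)] Every $P_n$ is in $\WW(A)$ if, for all large $k$, $A^k=\sum_n\mu_n^kP_n$ with absolute convergence, where $(|\mu_n|)$ is strictly decreasing.
\item[(c)] Let $(X_t)$ be a WOT-holomorphic family of operators on a domain $W$, with $I$ in its WOT-closure. If $\{t:\ X_t\in\mathcal P\}$ has an accumulation point in $W$, then $I\in\mathcal P$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Any $T\in\{A\}'$ commutes with $P_n$, so $TP_n$ is a multiple of $P_n$. Hence $T\mathcal P\subset\mathcal P$ and $T\in\mathcal P\subset\WW(A)$.

(b) Use induction on $n$, since $\mu_n^{-k}\big(A^k-\sum_{j<n}\mu_j^kP_j\big)\to P_n$ in norm.

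(c) If a WOT-continuous functional $\Lambda$ vanishes on $\mathcal P$, then the holomorphic function $\Lambda(X_t)$ vanishes on $W$. So $\Lambda(I)=0$.
\end{proof}

\begin{proposition}\label{prop:suff}
If $\varphi$ is any Schr\"oder map with $1\in\overline{\inte V}$, then $C_\varphi$ has a minimal commutant.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:V}, $G$ is bounded and spirallike. So $W=\inte V$ contains $0$. It is connected, because $te^{-\beta s}\in W$ for $t\in W$ and $s\ge0$. Let
\begin{equation}\label{eq:Pn}
P_nf(w)=\frac{f^{(n)}(0)}{n!}\,w^n,\qquad n\ge0.
\end{equation}
By Cauchy's inequalities, $\|P_n\|\le C^{n+1}$. Thus $D_t=\sum_nt^nP_n$ with absolute convergence for small $|t|$, in particular for $t=a^k$ with $k$ large. The $D_t$ are contractions, and $D_tf(w)=f(tw)$ is holomorphic in $t\in W$ and tends to $f(w)$ as $t\to1$. So $(D_t)_{t\in W}$ is WOT-holomorphic and has $I$ in its closure. Lemma \ref{lem:abstract} applies.
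\end{proof}

\begin{remark}\label{rem:compact}
Suppose that $C_\varphi$ is compact, $G$ being possibly unbounded. Then $w^n\in H^2(G)$ for all $n$ \cite[Chapter 6]{Sh}. Comparing Taylor coefficients shows that the eigenvalue $a^n$ of $D_a$ is algebraically simple, with Riesz projection \eqref{eq:Pn}. By Runge's theorem, $P_n\in\WW(D_a)$. For $T\in\{D_a\}'$, the operator $P_nT$ is then a multiple of $P_n$. Since $\bigcap_n\ker P_n=\{0\}$, the commutant is commutative and equals the double commutant. Lens maps induce compact operators, so by Theorem \ref{thm:main} they also fail the double commutant property $\{C_\varphi\}''=\WW(C_\varphi)$.
\end{remark}

\section{Necessary conditions for spirallike domains}\label{sec:nec}

In this section $G$ is spirallike, with parameter $\beta$, $\re\beta=1$. We write each $\xi\in\CC$ as $\xi=\beta x+iy$ with $x=x(\xi)$ and $y=y(\xi)$ real; thus $x=\re\xi$. Then \eqref{eq:graph} holds for a lower semicontinuous $2\pi$-periodic function $R:\RR\to(-\infty,+\infty]$, which is bounded below. We shall look for $s>0$ such that $D_{e^{-\beta s}}$, which commutes with $D_a$, is not in $\WW(D_a)$.

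\subsection{Functionals given by contours}

\begin{lemma}\label{lem:contour}
Let $b_+,b_-\in E$, let $\gamma_+,\gamma_-$ be locally rectifiable paths such that $b_\pm e^\xi\in G$ for $\xi\in\gamma_\pm$, and let $\Phi$ be entire. Assume that
\begin{equation}\label{eq:integrable}
\int_{\gamma_\pm}|\Phi(\xi)|\,\Delta(b_\pm e^\xi)^3\,|d\xi|<\infty .
\end{equation}
Then there is a WOT-continuous linear functional $\Lambda$ such that
\begin{equation}\label{eq:Lambda}
\Lambda(D_t)=\int_{\gamma_+-\gamma_-}\frac{te^\xi}{te^\xi-1}\,\Phi(\xi)\,d\xi,\qquad t\in V .
\end{equation}
\end{lemma}

\begin{proof}
Set
\[
\Lambda(T)=\int_{\gamma_+}k_T(b_+,b_+e^\xi)\Phi(\xi)\,d\xi-\int_{\gamma_-}k_T(b_-,b_-e^\xi)\Phi(\xi)\,d\xi .
\]
By \eqref{eq:growth} and \eqref{eq:integrable}, there are $g_\pm\in H^2(G)$ such that $\Lambda(T)=\langle T\ell_{b_+},g_+\rangle-\langle T\ell_{b_-},g_-\rangle$. Formula \eqref{eq:Lambda} follows from \eqref{eq:kernel}.
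\end{proof}

For $t\ne0$, the fraction in \eqref{eq:Lambda} has simple poles of residue $1$ at the solutions of $te^\xi=1$. None of them lies on $\gamma_\pm$, because $tG\subset G$. For $t=a^k$ they belong to the lattice
\[
L=\{\xi:\ e^\xi\in a^{\ZZ}\}.
\]
For $t=e^{-\beta s}$ they are the points with $x=s$ and $y\in2\pi\ZZ$.

\subsection{Unbounded domains}

\begin{proposition}\label{prop:unbounded}
If $\varphi$ is H\"older continuous and $G$ is spirallike and unbounded, then $C_\varphi$ does not have a minimal commutant.
\end{proposition}

\begin{proof}
\emph{Step 1: a path to infinity.} Choose $K\ge1$ and $\alpha\in(0,1)$ such that $|\varphi(z)-\varphi(z')|\le K|z-z'|^\alpha$ on $\overline\DD$. With $B=K^{1/(1-\alpha)}$,
\[
|\varphi^{[n]}(z)-\varphi^{[n]}(z')|\le B|z-z'|^{\alpha^n}.
\]
The compact sets $\{\zeta\in\TT:\ |\varphi^{[n]}(\zeta)|=1\}$ decrease with $n$. They are not empty, since $\sigma=a^{-n}\sigma\circ\varphi^{[n]}$ is unbounded. Let $\zeta$ belong to all of them.

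For $r$ close to $1$, let $n$ be the largest integer with $B(1-r)^{\alpha^n}\le1/2$. Then $|\varphi^{[n]}(r\zeta)|\ge1/2$, and so $|\sigma(r\zeta)|\ge c|a|^{-n}$. By the maximality of $n$, $\log\frac1{1-r}\le C\alpha^{-n}$. Fix $N\ge1$ with $|a|^N\le\alpha$. We obtain, for $w=\sigma(r\zeta)$,
\[
|w|\to\infty\quad\text{as }r\to1,\qquad \log\Delta(w)\le C|w|^N .
\]
Let $\Gamma_0(r)$, $r_0\le r<1$, be a continuous logarithm of $\sigma(r\zeta)$. By \eqref{eq:koebe}, $|\Gamma_0'(r)|\le C/(1-r)$. So the path $\Gamma=\Gamma_0$ has the following properties: $\exp\Gamma\subset G$, $x\to+\infty$ along $\Gamma$, and
\begin{equation}\label{eq:admissible}
\int_\Gamma\Delta(e^\xi)^3\exp\big(-ce^{(N+1)x}\big)\,|d\xi|<\infty\quad\text{for every }c>0 .
\end{equation}
Call a path $\Gamma$ \emph{admissible} if it has these properties and if $y$ has a finite limit $y(\Gamma)$ along it.

\smallskip
\emph{Step 2: choice of the omitted values.} Let $\veps=1/(N+1)$. We claim that there are admissible paths $\Gamma_\pm$ and points $\xi_\pm$ such that
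\[
b_\pm:=e^{\xi_\pm}\in E,\qquad 0<\pm\big(y(\Gamma_\pm)-y(\xi_\pm)\big)<\veps .
\]
Let $Y=\{y:\ R(y)<\infty\}$, a non-empty periodic set. Its elements are exactly the possible values of $y(\xi_\pm)$.

Suppose first that $Y$ is dense. If $y$ had no finite limit along $\Gamma_0$, then every value in some interval would be taken, modulo $2\pi$, at points of $\Gamma_0$ with arbitrarily large $x$. This would force $R=\infty$ on that interval. So $\Gamma_0$ is admissible. We take $\Gamma_\pm=\Gamma_0$ and choose $\xi_\pm$ by density.

Otherwise let $(y_1,y_2)$ be a component of $\RR\setminus\overline Y$. The exponential maps the strip $y_1<y<y_2$ into $G$. By the Schwarz--Pick lemma, $\log\Delta(e^\xi)\le C(1+x)$ on each half-line $\{x\ge0,\ y=y_0\}$ of this strip, with $C$ depending on $y_0$. These half-lines are therefore admissible. For $\Gamma_+$ we take one with $y_0$ close to $y_1$, and we choose $y(\xi_+)\in Y$ close to $y_1$ with $y(\xi_+)\le y_1$. We choose $\Gamma_-$ and $\xi_-$ symmetrically near $y_2$. The claim is proved.

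\smallskip
\emph{Step 3: the functional.} Let $\gamma_\pm$ be the translate of $\Gamma_\pm$ by $-\xi_\pm$. The two open sets $\{\xi:\ b_\pm e^\xi\in G\}$ are connected and contain a common left half-plane. Adding compact arcs, we may thus assume that $\gamma_+$ and $\gamma_-$ start at the same point. There is $x_0$ such that
\begin{equation}\label{eq:bands}
0<\pm y<\veps\quad\text{on }\gamma_\pm\cap\{x\ge x_0\}.
\end{equation}
Let $\Theta$ be the Weierstrass sigma function of $L$. It is entire of order $2$ and its zero set is $L$. Set
\[
\Phi(\xi)=\Theta(\xi)\exp\big(-e^{(N+1)\xi/\beta}\big).
\]
If $|y|\le\veps$, then $(N+1)\xi/\beta=(N+1)x+v$ with $|v|\le1$, and $\re e^v\ge e^{-1}\cos1$. Hence
\[
|\Phi(\xi)|\le C\exp\big(-ce^{(N+1)x}\big)\qquad(x\ge0,\ |y|\le\veps).
\]
By \eqref{eq:admissible}, Lemma \ref{lem:contour} applies.

Fix $t\in V\setminus\{0\}$. Stop $\gamma_\pm$ at their last points on the line $x=X$ and join these points by a vertical segment. As $X\to\infty$, the integral over the segment tends to $0$. The winding numbers $\operatorname{ind}(\xi)$ of the resulting closed curve around the poles do not depend on $X$ for large $X$, since all poles lie on one vertical line. Thus
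\[
\Lambda(D_t)=2\pi i\sum_{te^\xi=1}\operatorname{ind}(\xi)\,\Phi(\xi).
\]
Since $\Phi$ vanishes on $L$, $\Lambda(D_a^k)=0$ for all $k\ge0$.

Now let $t=e^{-\beta s}$ with $s>x_0$ and $\beta s\notin L$. By \eqref{eq:bands}, $\gamma_+$ passes from the left to the right of the line $x=s$ and meets it only where $0<y<\veps$. The same is true of $\gamma_-$ with $-\veps<y<0$. So the pole $\beta s$ has winding number $\pm1$, and the other poles have winding number $0$. Therefore $\Lambda(D_t)=\pm2\pi i\,\Phi(\beta s)\ne0$, and $D_t\notin\WW(D_a)$.
\end{proof}

\subsection{Bounded domains}

Assume now that $G$ is bounded, so that $R$ is bounded, and that $\varphi$ is continuous on $\overline\DD$. For large $n$ we have $a^n\overline G\subset G$, that is, $\|\varphi^{[n]}\|_\infty<1$. Hence $\sigma=a^{-n}\sigma\circ\varphi^{[n]}$ is continuous on $\overline\DD$.

\begin{lemma}\label{lem:limits}
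The one-sided limits $R(y_0\pm0)$ exist at every $y_0$, and $R(y_0\pm0)\ge R(y_0)$.
\end{lemma}

\begin{proof}
The inequality is lower semicontinuity. Suppose, for instance, that the right limit does not exist. Then there are $x_1<x_2$ and $y_1>y_1'>y_2>y_2'>\dots$ tending to $y_0$ with $R(y_k)>x_2$ and $R(y_k')<x_1$. Along a subsequence, the points $z_k=\sigma^{-1}(e^{\beta x_2+iy_k})$ converge in $\overline\DD$. By continuity of $\sigma$, for large $k<l$ in this subsequence the curve $\sigma([z_k,z_l])$ lies in $\exp\{x>x_1,\ |y-y_0|<1\}$. It must cross the spiral $y=y_k'$, and it does so at a point outside $G$. This is absurd.
\end{proof}

\begin{proposition}\label{prop:bounded}
\begin{itemize}
\item[(a)] If $R$ is everywhere right-continuous or everywhere left-continuous, then $1\in\overline{\inte V}$.
\item[(b)] Otherwise $C_\varphi$ does not have a minimal commutant.
\end{itemize}
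\end{proposition}

\begin{proof}
(a) By symmetry we assume right-continuity. Fix $s>0$. We claim that there is $\eta_0>0$ such that
\[
R(y-\eta)\ge R(y)-s\qquad(y\in\RR,\ 0<\eta<\eta_0).
\]
If not, by periodicity there are $y_k\to y_0$ and $\eta_k\to0^+$ with $R(y_k-\eta_k)<R(y_k)-s$. Along a subsequence, either $y_k<y_0$, or $y_0\le y_k-\eta_k$, or $y_k-\eta_k<y_0\le y_k$. In the first two cases $R(y_k-\eta_k)-R(y_k)$ tends to $0$, and in the third it tends to $R(y_0-0)-R(y_0)\ge0$. This contradiction proves the claim.

By the claim, $V$ contains the open set $\{e^{-\beta x-i\eta}:\ x>s,\ 0<\eta<\eta_0\}$. Hence $e^{-\beta s}\in\overline{\inte V}$, and we let $s\to0$.

(b) By Lemma \ref{lem:limits}, there are $y_+$ and $y_-$ with $R(y_\pm\pm0)>R(y_\pm)$. Put $b_\pm=\exp(\beta R(y_\pm)+iy_\pm)\in E$. For some $\kappa\in(0,1)$,
\[
b_\pm e^\xi\in G\quad\text{whenever }x<\kappa\text{ and }0<\pm y<\kappa .
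\]
Choose $s\in(0,\kappa)$ with $\beta s\notin L$. Then choose $\veps>0$ with $s+2\veps<\kappa$, so small that the parallelogram $Q=\{|x-s|\le\veps,\ |y|\le\veps\}$ does not meet $L$. Let $\gamma_\pm=\partial Q\cap\{\pm y>0\}$, both oriented from $\beta(s-\veps)$ to $\beta(s+\veps)$.

Each point of $\gamma_\pm$ is the centre of a disc of radius $c|y|$ which is mapped into $G$ by $\xi\mapsto b_\pm e^\xi$. Integrating the Schwarz--Pick inequality along $\gamma_\pm$, we find an integer $m\ge1$ such that $\Delta(b_\pm e^\xi)\le C|y|^{-m}$ on $\gamma_\pm$. Therefore Lemma \ref{lem:contour} applies to
\[
\Phi(\xi)=\big((\xi-\beta s)^2-\beta^2\veps^2\big)^{3m},
\]
and \eqref{eq:Lambda} is an integral over $\partial Q$. By Cauchy's theorem $\Lambda(D_a^k)=0$ for all $k\ge0$, whereas $\Lambda(D_{e^{-\beta s}})=\pm2\pi i\,\Phi(\beta s)\ne0$.
\end{proof}

\subsection{Proof of the characterization}

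\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume (i). Then $G$ is spirallike by Theorem \ref{thm:rigid} and bounded by Proposition \ref{prop:unbounded}, and Proposition \ref{prop:bounded}(b) gives (iii). Next, (iii) implies (ii) by Proposition \ref{prop:bounded}(a) and Lemma \ref{lem:V}. Finally (ii) implies (i) by Proposition \ref{prop:suff}.
\end{proof}

\begin{remark}
If $\|\varphi^{[n]}\|_\infty<1$ for some $n$, then Proposition \ref{prop:unbounded} is not needed. In that case Theorem \ref{thm:main} holds as soon as $\varphi$ is continuous on $\overline\DD$.
\end{remark}

\begin{proof}[Proof of Corollary \ref{cor:analytic}]
The first condition means that $G$ is bounded. By \v{S}pa\v{c}ek's criterion \cite[Section 2.7]{Du}, the second means that $G$ is spirallike. So both are necessary.

If they hold, then $\sigma=a^{-n}\sigma\circ\varphi^{[n]}$ is holomorphic near $\overline\DD$. The function $\theta\mapsto y(\log\sigma(e^{i\theta}))$ is real analytic and gains $2\pi$ over a period. Hence each spiral $y=y_0$ meets $\partial G\subset\sigma(\TT)$ in a finite set. A jump of $R$ at $y_0$ would put an arc of this spiral in $\partial G$. So $R$ is continuous by Lemma \ref{lem:limits}, and (iii) holds.
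\end{proof}

\begin{question}
Which univalent self-maps without a fixed point in $\DD$ have a minimal commutant? Theorem \ref{thm:rigid} reduces the problem to those for which $\Omega$ is invariant under a half-line of translations.
\end{question}

\section{Continuous symbols}\label{sec:spike}

\begin{example}\label{ex:spike}
There is a Schr\"oder map $\varphi$, continuous on $\overline\DD$, such that $G$ is unbounded and $C_\varphi$ has a minimal commutant.
\end{example}

\begin{proof}
We shall choose $\pi=\theta_1>\theta_2>\dots$ inductively, with $\theta_{k+1}\le\theta_k/2$. Let $\rho$ be the even function on $[-\pi,\pi]$ with $\rho(\theta_k)=k$ and $\rho(0)=\infty$ which is affine on each $[\theta_{k+1},\theta_k]$. Let
\[
G=\{re^{i\theta}:\ 0\le r<\rho(\theta)\}.
\]
This is a Jordan domain on the sphere. If $\sigma:\DD\to G$ is conformal and fixes $0$, then $\varphi=\sigma^{-1}(\sigma/2)$ is continuous on $\overline\DD$ by Carath\'eodory's theorem. Up to a dilation, $G$ is its K\"onigs domain. Since $G$ is strictly starlike and contains no sector, $C_\varphi$ is compact by the no-sectors theorem \cite[Chapter 9]{Sh}. By Remark \ref{rem:compact} and Lemma \ref{lem:abstract}(a), it suffices to find linear combinations $M_k$ of the projections \eqref{eq:Pn} which converge strongly to $I$.

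Suppose that $\theta_1,\dots,\theta_k$ have been chosen. They determine the strictly starlike domain $G_k=G\cap\{|w|<k\}$ and the compact set
\[
L_k=\overline{G_k}\cup\{re^{i\theta}:\ r\le k+2,\ |\theta|\le\theta_k\}\supset\overline G\cap\{|w|\le k+2\}.
\]
For $t_k=k/(k+3)$ we have $t_kL_k\subset G_k$. Choose $r<1$ with $t_kL_k\subset rG_k$ and let $\Gamma=r\partial G_k$. By subordination, $\|f\|_{H^2(G_k)}\le\|f\|_{H^2(G)}$, both norms being based at $0$. So $\sup_\Gamma|f|$ is bounded by a multiple of $\|f\|$ which does not depend on the later choices.

The points $t_kw/\zeta$, with $w\in L_k$ and $\zeta\in\Gamma$, form a compact subset of $\CC\setminus[1,\infty)$. By Runge's theorem, $1/(1-z)$ can be approximated uniformly on this set by a polynomial $Q$. The operator
\[
M_kf(w)=\frac1{2\pi i}\int_\Gamma f(\zeta)\,Q(t_kw/\zeta)\,\frac{d\zeta}\zeta
\]
is a linear combination of the $P_n$. For a suitable $Q$, Cauchy's formula gives
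\[
|M_kf-D_{t_k}f|\le\|f\|/k\ \text{ on }L_k,\qquad |M_kf(w)|\le C_k|w|^{n_k}\|f\|\ \text{ for }|w|\ge1,
\]
where $C_k$ and $n_k$ depend only on $\theta_1,\dots,\theta_k$.

Let $\omega$ be the harmonic measure of $G$ at $0$, so that $\|f\|$ is the $L^2(\omega)$ norm of the boundary values of $f$. Outside the disc of radius $k+1$, $G$ lies in the sector $|\theta|\le\theta_{k+1}$. The Ahlfors--Beurling estimate \cite[Chapter IV]{GM} yields, with an absolute constant,
\[
\omega(\{|w|>X\})\le C\Big(\frac{X}{k+1}\Big)^{-\pi/(2\theta_{k+1})},\qquad X\ge k+2 .
\]
We can therefore choose $\theta_{k+1}$ so small that, whatever the later choices,
\[
\int_{|w|>k+2}C_k^2|w|^{2n_k}\,d\omega\le k^{-2}.
\]
With this construction,
\[
\|M_kf-D_{t_k}f\|\le\frac2k\|f\|+\big\|\mathbf 1_{\{|w|>k+2\}}D_{t_k}f\big\|_{L^2(\omega)} .
\]
The contractions $D_{t_k}$ tend to $I$ weakly, hence strongly. So the right-hand side tends to $0$, and $M_kf\to f$.
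\end{proof}

\section{Commutant of composition operators on Dirichlet series}\label{sec:dir}

\subsection{A general lemma}

Let $F_N$ be the closed span of $\{n^{-s}:\ n>N\}$ in $\mathcal H^2$. It consists of the functions which are $O((N+1)^{-\re s})$ as $\re s\to+\infty$. Composition operators with symbols of characteristic $1$ preserve each $F_N$.

\begin{lemma}\label{lem:dir}
Let $\varphi$ be a symbol of characteristic $1$ with $\re c_1>0$, whose K\"onigs map $u$ is univalent and has real part bounded below. Let $(X_t)$ be a WOT-holomorphic family on a domain $W$, with $I$ in its WOT-closure. Assume that every large real $t$ belongs to $W$, and that for such $t$ the operator $X_t$ preserves each $F_N$ and satisfies
\[
X_tn^{-u}=\theta_t(n)\,n^{-u},\qquad|\theta_t(n)|=n^{-t}\qquad(n\ge1).
\]
Then $C_\varphi$ has a minimal commutant.
\end{lemma}

\begin{proof}
By \cite[Lemma 7.3]{BY}, there is $\nu>0$ such that, for $f\in\mathcal H^2$ and $\re s$ large, $f\circ u^{-1}(s)=\sum_nb_n(f)n^{-s}$ with $|b_n(f)|\le Cn^\nu\|f\|$. The Dirichlet series $n^{-u}$ is bounded by $n^C$ on $\CC_0$. So the rank one operators $P_nf=b_n(f)n^{-u}$ have norms of polynomial growth.

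We have $f-\sum_{n\le N}P_nf\in F_N$, and $P_nf\in F_N$ for $n>N$. Hence, for large real $t$, the vector $X_tf-\sum_n\theta_t(n)P_nf$ lies in every $F_N$, and so vanishes. Likewise $C_\varphi^k=\sum_nn^{-kc_1}P_n$ for large $k$. Lemma \ref{lem:abstract} applies.
\end{proof}

\subsection{Periodic symbols}

\begin{proof}[Proof of Theorem \ref{thm:dirichlet}]
The self-map $\phi(z)=zq^{-\Psi(z)}$ of $\DD$ is H\"older continuous, vanishes only at $0$, and satisfies $0<|\phi'(0)|<1$ and $\phi(q^{-s})=q^{-\varphi(s)}$. Its K\"onigs map also vanishes only at $0$, so it can be written $\sigma(z)=zq^{-\Upsilon(z)}$ with $\Upsilon(0)=0$. Then $u(s)=s+\Upsilon(q^{-s})$ is the K\"onigs map of $\varphi$, and $q^{-u(s)}=\sigma(q^{-s})$.

Since $u$ commutes with translation by $2\pi i/\log q$, it is univalent if and only if $\sigma$ is, that is, if and only if $\phi$ is. In that case, with $G$ and $V$ attached to $\phi$,
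\[
u(\CC_0)=\{w:\ q^{-w}\in G\},\qquad V_u=\{\tau:\ q^{-\tau}\in V\}.
\]
So the condition of the theorem says that $\phi$ is univalent and $1\in\overline{\inte V}$.

Assume that $C_\varphi$ has a minimal commutant. The space $\mathcal H^2$ is the orthogonal sum of the subspaces $H_m=\{m^{-s}f(q^{-s}):\ f\in H^2\}$, where $m$ runs over the positive integers not divisible by $q$. Each $H_m$ reduces $C_\varphi$, which acts on it by $f\mapsto m^{-\Psi}\,f\circ\phi$.

If $\phi$ were not univalent, none of these restrictions would have dense range. We could then pick non-zero vectors $g\in H_1$ and $g'\in H_{q+1}$ in $\ker C_\varphi^*$. The line spanned by $g+g'$ is invariant under $T^*$ for all $T\in\WW(C_\varphi)$. It is not invariant under the orthogonal projection onto $H_1$, which commutes with $C_\varphi$. This contradiction shows that $\phi$ is univalent. Next, if $T$ commutes with $C_\phi=C_\varphi|_{H_1}$, then $T\oplus0\in\WW(C_\varphi)$, whence $T\in\WW(C_\phi)$. Theorem \ref{thm:main} gives $1\in\overline{\inte V}$.

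Conversely, assume that $\phi$ is univalent and $1\in\overline{\inte V}$. Then $G$ is bounded and spirallike. So $\re u$ is bounded below, and $W=\inte V_u$ contains a right half-plane. Moreover $W$ is connected, since $W+\beta s\subset W$ for $s\geq0$. For $\tau\in W$ let $\varphi_\tau=u^{-1}(u+\tau)$. By Schwarz's lemma applied to $\sigma^{-1}(q^{-\tau}\sigma)$, we have $\varphi_\tau(s)=s+\Psi_\tau(q^{-s})$ with $\re\Psi_\tau\ge0$. Thus $X_\tau=C_{\varphi_\tau}$ is a contraction, and $X_\tau n^{-u}=n^{-\tau}n^{-u}$. Evaluating at points with $\re s>1/2$, we see that $(X_\tau)$ is WOT-holomorphic and tends to $I$ as $\tau\to0$. We conclude by Lemma \ref{lem:dir}.

Finally, $u'(s)=z\sigma'(z)/\sigma(z)$ at $z=q^{-s}$, and $\re(e^{i\gamma}u')>0$ implies that $u$ is univalent on the convex set $\CC_0$. So the last assertion follows from Corollary \ref{cor:analytic} and Theorem \ref{thm:main}.
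\end{proof}

\subsection{An example with two primes}

With several primes, the commutant may contain flows which are not made of composition operators.

\begin{example}\label{ex:two}
There is a univalent symbol $\varphi$ of characteristic $1$ such that $C_\varphi$ has a minimal commutant but $V_u$ contains no half-line issuing from $0$. In particular, $0$ is isolated in $V_u$.
\end{example}

\begin{proof}
Put $\beta_2=1+i$, $\beta_3=1-i$, and $\beta_p=1$ for the other primes. For $r\in(0,1)$ and $z=(z_2,z_3)\in\DD^2$, let
\[
H(z)=\frac12\Big(\frac{rz_2}{1-rz_2}+\frac{rz_3}{1-rz_3}\Big).
\]
This function is bounded and $\re H>-1/2$. So there is an open sector $W$ around $(0,\infty)$ on which $\re\big(t(\beta_p+H)\big)\ge|t|/4$ for all $p$. The system
\[
\dot z_p=-(\log p)\big(\beta_p+H(z)\big)z_p,\qquad p=2,3,
\]
therefore has a holomorphic flow $z\mapsto z(t)$ on $\DD^2$ for $t\in W$, with $|z_p(t)|\le p^{-|t|/4}|z_p|$. Let $I_t(z)=\int_0^tH(z(\tau))\,d\tau$. The limit $\Upsilon=\lim_{t\to+\infty}I_t$ is bounded and holomorphic, $\Upsilon(0)=0$, and
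\begin{equation}\label{eq:cocycle}
z_p(t)=z_p\,p^{-\beta_pt-I_t(z)},\qquad \Upsilon(z)=I_t(z)+\Upsilon(z(t)).
\end{equation}
Hence the map $U=(z_pp^{-\Upsilon})_{p=2,3}$ satisfies $U_p(z(t))=p^{-\beta_pt}U_p(z)$. It is injective near $0$ and the flow is injective, so $U$ is injective on $\DD^2$. It follows that $u(s)=s+\Upsilon(2^{-s},3^{-s})$ is univalent. Its real part is bounded below and its range contains a half-plane. For large $c_1>0$, the map $\varphi=u^{-1}(u+c_1)$ is thus a self-map of $\CC_0$. By \cite[Lemmas 2.8 and 2.11]{BY} it is a symbol of characteristic $1$, with K\"onigs map $u$.

For $t\in W$, let $\theta_t$ be the completely multiplicative function with $\theta_t(p)=p^{-\beta_pt}$, and define
\[
X_tn^{-s}=\theta_t(n)\,n^{-s-I_t(2^{-s},3^{-s})}.
\]
Let $\mu=\min_p\re(\beta_pt)$. Then $X_t$ is the diagonal contraction $n^{-s}\mapsto n^\mu\theta_t(n)n^{-s}$ followed by composition with $s+\mu+I_t(2^{-s},3^{-s})$. The latter is a symbol because $\mu+\re I_t\ge|t|/4$. So $X_t$ is a contraction preserving each $F_N$. Its values on the basis show that it is WOT-holomorphic and tends to $I$ as $t\to0$. By \eqref{eq:cocycle}, $X_tn^{-u}=\theta_t(n)n^{-u}$. Lemma \ref{lem:dir} shows that $C_\varphi$ has a minimal commutant.

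Suppose that $\beta\ne0$ and $\beta t\in V_u$ for all $t\ge0$. The maps $u^{-1}(u+\beta t)$ are symbols, so they do not decrease real parts. Differentiating at $t=0$ gives $\re(\bar\beta u')\ge0$ on $\CC_0$. Now $u'(s)=v(2^{-s},3^{-s})$, where
\[
v=1-\sum_{p=2,3}(\log p)\,z_p\frac{\partial\Upsilon}{\partial z_p}.
\]
By Kronecker's theorem and the maximum principle, $\re(\bar\beta v)\ge0$ on $\DD^2$. Differentiating \eqref{eq:cocycle} at $t=0$ shows that $v=\beta_p/(\beta_p+H)$ on the $z_p$-axis. As $r\to1$, the values of $\beta_p+H$ on this axis exhaust the half-plane $\{\re w>3/4\}$. Choose $r$ so close to $1$ that $v$ takes values of arguments $2\pi/3$ and $-2\pi/3$. Since $v(0)=1$, this contradicts $\re(\bar\beta v)\ge0$. The last assertion follows as in Lemma \ref{lem:V}(b).
\end{proof}

\begin{question}
What replaces the criterion of Theorem \ref{thm:dirichlet} when $\varphi(s)-s$ is an arbitrary Dirichlet polynomial?
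\end{question}

\end{document}
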